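# A short proof of the sample complexity bound for discrete diffusion on Markov random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Deb (2026) proved that a uniform discrete diffusion, trained over a weight-sharing ReLU class and run with $\tau$-leaping, learns an order-$d$ Markov random field on $[S]^D$ at the Kullback–Leibler rate $\widetilde O(S^d/n)$, on all sufficiently fine sampling grids at once. We give a short proof of their theorem. Our score network consists of $D+1$ exponentials, a table lookup and one division per output. It needs no variable elimination and no multiplication networks. The discretization error is bounded in a few lines, because the forward chain has independent increments. The proof covers the original estimator, meets the network size budget of the original construction, and improves the dependence on the dimension and the flip ratio.

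## 1. Introduction

A discrete diffusion generates categorical data by learning to undo a Markov chain that randomizes the coordinates (Campbell et al., 2022; Lou et al., 2024). For an unstructured law $q^\star$ on $[S]^D$, the error attainable from $n$ observations scales as $S^D/n$ (Cho and Wu, 2026).

Kumar and Deb (2026), cited below as KD, showed that local dependence removes this barrier. Suppose that $q^\star$ is a Markov random field of order $d$ whose neighboring probabilities differ by a factor of at most $R$. Let $p_T$ be the law generated with time horizon $T$ on a grid of mesh $\Delta$, and put
$$\ell=\log\big(eD(SR)^{3D}(1\vee T)n\big).$$
Their main result (KD, Theorem 4) says that for $z\ge1$, with probability at least $1-e^{-z}$, every grid satisfies
$$
\begin{aligned}
\mathrm{KL}(q^\star\|p_T)\le{}& C_d\frac{TDR^4}{n}\Big[D^{3d+1}\ell^4\big(D^dS^d+D^{3d+2}\ell+\ell^4\big)+z\Big]\\
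&+e^{-T}D\log S+\Delta\Big(\tfrac32TD^2R+D\log R\Big).
\end{aligned}\tag{1.1}
$$
We keep their division of the problem into approximation, estimation and sampling. We replace the arguments for approximation and sampling, and shorten the one for estimation.

### 1.1. Contributions

1. *Approximation without variable elimination.* KD approximate every partial marginal of $q^\star$ by a network that sums out one coordinate at a time. This takes ten lemmas, together with imported networks for products, exponentials and reciprocals. We use instead that the noised law is a linear combination of $1,e^{-t},\dots,e^{-Dt}$ whose coefficients are Lipschitz in the log-potentials. These coefficients serve directly as the weights of one layer. One elementary lemma supplies all the remaining arithmetic.

2. *Sampling by independent increments.* Freezing the state costs nothing unless the forward chain jumps, and this event is independent of the earlier forward state. That observation replaces the score martingale, the three-term Bregman identity, the monotonicity of entropy production and the time-regularity bound for the risk.

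3. *A stronger conclusion.* We prove (1.1) for every class allowed by KD, with $R$ in place of $R^4$. For the class constructed here we obtain, with $C$ absolute,
$$
\mathrm{KL}(q^\star\|p_T)\le C\frac{TDR}{n}\Big[\binom Dd S^d\ell^2+z\Big]+e^{-T}D\log S+\Delta TD^2R. \tag{1.2}
$$

No result of KD is used. Apart from basic properties of relative entropy, the proof quotes three textbook facts: Bernstein's inequality, the time reversal of a finite Markov chain, and the likelihood ratio of two jump processes.

### 1.2. Literature review

The model, the estimator and the theorem are due to KD, and we know of no other proof of (1.1). We also take from them the ideas of separating time from the target and of letting the sharing map form products of potentials. Srikanth et al. (2025), Wakasugi and Suzuki (2025), Yoon and Chakraborty (2026) and Blunda et al. (2026) give finite-sample bounds under other assumptions. Kwon et al. (2025) use weight sharing for factorizable continuous densities.

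Our expansion of the noised law is the classical action of the noise operator on the Efron–Stein decomposition (O'Donnell, 2014, Chapter 8). It is KD's pinning decomposition written in another polynomial basis. Wakasugi and Suzuki (2025) also take a spectral approach to the score.

Approximation by repeated folding is familiar from Yarotsky (2017), and ReLU division appears in Telgarsky (2017). Our exponential network is a variant of the fold-and-unfold construction of Huybrechs (2025, Section 5.1), and our division network is a homogeneous form of the same scheme. Both resemble the CORDIC algorithm (Volder, 1959). Storing a table between two layers of square-root width is a standard memorization device (Yun et al., 2019).

Path-space change of measure is used for discrete diffusions by Chen and Ying (2025) and Ren et al. (2025). Charging discretization error to the probability of a jump is also a known device (Campbell et al., 2022; Liang et al., 2025). The martingale approach in KD's sampling proof appears in Dmitriev et al. (2026), who obtain a sharper dependence on $D$ when the score error is measured on the grid. Our estimation step is the usual net-and-Bernstein argument, as in KD, with the network covering bound obtained as in Schmidt-Hieber (2020).

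### 1.3. Organization

Sections 2 and 3 describe the model and the method. Section 4 states the three component bounds and derives the main theorem from them. Appendices A–D prove these bounds. Appendix E contains complements that the proof does not use.

### 1.4. Notation

We identify $\mathcal X=[S]^D$ with the group $\mathbb Z_S^D$. The set $\mathcal M$ of *moves* consists of the elements with exactly one nonzero coordinate, and $\kappa=|\mathcal M|/S\le D$. We write $\rho(u)=\max(u,0)$, and $\operatorname{med}$ for the median of three numbers. The constant $C$ and those in $O(\cdot)$ are absolute, while $C_d$ depends only on $d$. Throughout, $S,n\ge2$, $1\le d\le D$ and $T>0$.

## 2. Problem formulation

### 2.1. The forward chain

Uniform noising is the random walk $X_t=X_0+\zeta_t$, where $X_0\sim q^\star$. The process $\zeta$ is independent of $X_0$, starts at $0$, and makes each move $\sigma\in\mathcal M$ at rate $1/S$. Equivalently, each coordinate is independently resampled from the uniform law at rate one. Let $q_t$ be the law of $X_t$.

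### 2.2. The reverse chain and the score

The score is $s^\star_t(x,\sigma)=q_t(x+\sigma)/q_t(x)$. The right-continuous version of $(X_{T-r})_{0\le r\le T}$ is a Markov chain that moves from $x$ to $x+\sigma$ at rate $s^\star_{T-r}(x,\sigma)/S$ (Campbell et al., 2022, Proposition 1). Shifting the summation variable gives, for every function $h$,
$$
\mathbb E\,h(X_t-\sigma)=\mathbb E\big[s^\star_t(X_t,\sigma)h(X_t)\big].\tag{2.1}
$$
In particular, $\mathbb E\,s_t^\star(X_t,\sigma)=1$.

### 2.3. Neural score model

We use Definition 2 of KD. Fix a ReLU architecture with $\mathsf L\ge1$ hidden layers, width at most $\mathsf W$, input $(x,t)$, and one output $s_t(x,\sigma)$ for each move. Fix a magnitude bound $\mathsf B\ge1$.

A *sharing map* $\omega$ sends each $v\in[-\mathsf B,\mathsf B]^{\mathsf S_{\rm ws}}$ to a full vector of weights and biases in $[-\mathsf B,\mathsf B]$. It may be any map that is $L_\omega$-Lipschitz in the maximum norm. The *weight-sharing class* $\Theta$ consists of the networks with parameters $\omega(v)$ whose outputs lie in $[R^{-1},R]$ on $\mathcal X\times(0,T]$.

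## 3. Method

### 3.1. Score estimation

Put $\phi(a,b)=a-b-b\log(a/b)$. The score entropy risk is
$$
\mathcal L_t(s)=\frac1S\sum_{\sigma}\mathbb E\,\phi\big(s_t(X_t,\sigma),s_t^\star(X_t,\sigma)\big),\qquad \mathcal L(s)=\int_0^T\mathcal L_t(s)\,dt .
$$
The training loss is the implicit score entropy (ISE)
$$
J_t(s;x_0)=\frac1S\sum_\sigma\mathbb E\big[s_t(X_t,\sigma)-\log s_t(X_t-\sigma,\sigma)\,\big|\,X_0=x_0\big].
$$
Applying (2.1) to the walk started at $x_0$ turns this expression into the denoising score entropy (DSE). The two losses are therefore equal and define the same estimator.

Let $x_0^{(i)}\sim q^\star$ and $\xi_i\sim\mathrm{Unif}(0,T]$, for $i\le n$, all be independent. The estimator $\widehat s$ is any minimizer of $\sum_i J_{\xi_i}(s;x_0^{(i)})$ over $\Theta$. One exists by compactness.

### 3.2. $\tau$-leaping sampling

Take a grid $0=t_0<\dots<t_N=T$ of mesh $\Delta=\max_k(t_{k+1}-t_k)$. Draw $Z_0$ from the uniform law $\pi$ on $\mathcal X$. Given $Z_k$, draw independent counts and update by
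$$
P_{k,\sigma}\sim\mathrm{Poisson}\Big(\frac1S\int_{t_k}^{t_{k+1}}\widehat s_{T-r}(Z_k,\sigma)\,dr\Big),\qquad Z_{k+1}=Z_k+\sum_\sigma P_{k,\sigma}\,\sigma .
$$
Let $p_T$ be the law of $Z_N$ given $\widehat s$ and the grid. This is Algorithm 1 of KD.

## 4. Theoretical results

The following hypotheses, which are those of KD, are in force throughout.

**Assumption 1.** We have $q^\star(x)=\prod_{|m|=d}\psi_m(x_m)$, where $m$ ranges over the $d$-element subsets of $[D]$ and $\psi_m:[S]^d\to[0,1]$. Moreover, $q^\star>0$, and $R^{-1}\le q^\star(x+\sigma)/q^\star(x)\le R$ for all $x$ and all $\sigma\in\mathcal M$.

Some state has mass at least $S^{-D}$, and every state is within $D$ moves of it. Hence $q^\star\ge(SR)^{-D}$. Since $q_t(x)=\mathbb E\,q^\star(x-\zeta_t)$, both bounds survive noising:
$$
q_t\ge (SR)^{-D},\qquad R^{-1}\le s_t^\star\le R\qquad(t\ge0).\tag{4.1}
$$

### 4.1. Score approximation

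**Proposition 1 (Level expansion).** *There are linear operators $\Pi_0,\dots,\Pi_D$ on $\mathbb R^{\mathcal X}$, not depending on $q^\star$, such that*
$$
q_t=\sum_{k=0}^De^{-kt}\,\Pi_kq^\star,\qquad \sum_{k=0}^D\|\Pi_k\|_{\infty\to\infty}\le3^D .
$$

*Proof.* Let $A_i$ average a function over coordinate $i$. Resampling at rate one gives $q_t=\prod_i\big(A_i+e^{-t}(\mathrm{Id}-A_i)\big)q^\star$. Expand in powers of $e^{-t}$, and use $\|A_i\|\le1$ and $\|\mathrm{Id}-A_i\|\le2$. ∎

**Theorem 1 (Score approximation).** *Let $0<\varepsilon\le1$ and $\ell_\varepsilon=\log((SR)^D/\varepsilon)$. There is a weight-sharing class, depending only on $(D,d,S,R,\varepsilon)$, with*
$$
\mathsf S_{\rm ws}=\binom DdS^d,\quad L_\omega\le\binom Dd,\quad \mathsf L\le C\ell_\varepsilon,\quad \mathsf B\le e^{C\ell_\varepsilon},\quad \mathsf W\le CDS\big(S^{\lfloor D/2\rfloor}+\ell_\varepsilon\big).
$$
*For each $q^\star$ satisfying Assumption 1, it contains a network $s$ with $|s_t(x,\sigma)-s_t^\star(x,\sigma)|\le\varepsilon$ for all $x$, $\sigma$ and $t\ge0$.*

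### 4.2. Proof technique

The table $\Pi_kq^\star$ has $S^D$ entries, but it does not depend on the input $(x,t)$. Its entries can therefore be weights, and no neuron has to compute them. They are Lipschitz functions of $\binom DdS^d$ log-potentials, which is all that a sharing map requires.

Given $(x,t)$, the network forms the numbers $e^{-kt}$, reads off $q_t$ at $x$ and its neighbors, and divides. The reading step is exact, because a ReLU can multiply a bounded number by an indicator without error.

As in KD (see their Lemma G.5), the sharing map is nonlinear and the width is exponential in $D$, so the result is statistical rather than computational. The nonlinearity serves only to save width: Appendix E.1 obtains (1.2) without it.

### 4.3. Score estimation

For a weight-sharing class $\Theta$, put
$$\Lambda=\mathsf S_{\rm ws}\,\mathsf L\,\log\big(2n(S\vee T)\mathsf B\mathsf W(L_\omega\vee1)\big).$$

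**Theorem 2 (Oracle inequality).** *For every nonempty weight-sharing class and every $z\ge1$, with probability at least $1-e^{-z}$,*
$$
\mathcal L(\widehat s)\le2\inf_{s\in\Theta}\mathcal L(s)+C\,\frac{TDR\,(\Lambda+z)}n .
$$

### 4.4. Sampling guarantees

**Proposition 2 (Sampling error).** *For every measurable $\widehat s$ with values in $[R^{-1},R]$ and every grid,*
$$
\mathrm{KL}(q^\star\|p_T)\le\mathcal L(\widehat s)+e^{-T}D\log S+\Delta TD^2R .
$$

KD train over a class supplied by their Theorem 2 at accuracy $1/n$. Accordingly, call $\Theta$ *admissible* if some $s\in\Theta$ satisfies $\sup_{0<t\le T}\mathcal L_t(s)\le 1/(n(1\vee T))$, and
$$
\begin{gathered}
\mathsf S_{\rm ws}\le C_d\big(D^dS^d+D^{3d+2}\ell+\ell^4\big),\qquad \mathsf L\le C_dD^{2d+1}\ell^2,\qquad \log\mathsf B\le C_dD^d\ell^2,\\
L_\omega\le D^d,\qquad \mathsf W\le C_dD^{2d+2}S\big(S^d+(S+1)^{D-d-1}+\ell^3\big).
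\end{gathered}\tag{4.2}
$$

**Remark (The width budget).** The summand $S^d$ in the width occurs in KD's construction (their Lemma G.10) but is left out of their Theorems 1 and 2. It is redundant when $D\ge2d+1$, and so under the standing condition $D\ge 2d+2$ that their proofs invoke. In that range (4.2) is their printed budget. It cannot be left out for all $d\le D$, as Appendix E.3 shows.

**Theorem 3 (End-to-end sampling rate).** *Let $z\ge1$.*

*(a) Let $\Theta$ be any admissible class, and let $\widehat s$ be the DSE or ISE estimator. With probability at least $1-e^{-z}$, simultaneously for all grids,*
$$
\mathrm{KL}(q^\star\|p_T)\le C\frac{TDR\,(\Lambda+z)}n+e^{-T}D\log S+\Delta TD^2R.\tag{4.3}
$$
*In particular, (1.1) holds. For fixed $d,D,R$, the choices $T=\log(nD\log S)$ and $\Delta\le1/n$ give $\mathrm{KL}(q^\star\|p_T)=\widetilde O((S^d+z)/n)$.*

*(b) There is an admissible class, not depending on $q^\star$, for which (4.3) gives (1.2).*

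*Proof.* (a) Admissibility gives $\inf_\Theta\mathcal L\le T/n$. Insert Theorem 2 into Proposition 2 to get (4.3). The event in Theorem 2 does not involve the grid.

By (4.2), the logarithm in $\Lambda$ is at most $C_dD^d\ell^2$. Hence
$$\Lambda\le C_dD^{3d+1}\ell^4\big(D^dS^d+D^{3d+2}\ell+\ell^4\big),$$
which gives (1.1). With the stated $T$ and $\Delta$, the last two terms of (4.3) sum to at most $(1+TD^2R)/n$, and both $T$ and $\ell$ are logarithmic in $nS$.

(b) Apply Theorem 1 with $\varepsilon=(nDR(1\vee T))^{-1/2}$, so that $\ell_\varepsilon\le C\ell$. The inequality $\log(b/a)\le b/a-1$ gives $\phi(a,b)\le(a-b)^2/a$. The approximant therefore satisfies $\mathcal L_t(s)\le DR\varepsilon^2=1/(n(1\vee T))$.

The sizes in Theorem 1 satisfy (4.2), because $\lfloor D/2\rfloor\le\max(d,D-d-1)$. They also give $\Lambda\le C\binom DdS^d\ell^2$. ∎

## Appendix A. Proof of Proposition 2: sampling

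Consider two jump processes on $\mathcal X$ over $[0,T]$, with positive initial laws $\mu$ and $\widehat\mu$. Suppose that they make the move $\sigma$ with predictable intensities $\lambda_r(\sigma)$ and $\widehat\lambda_r(\sigma)$, both bounded above and away from zero. The log-likelihood ratio of their laws at a path $Y$ is (Brémaud, 1981, Chapter VI)
$$
\log\frac{\mu(Y_0)}{\widehat\mu(Y_0)}+\sum_{\text{jumps }(r,\sigma)}\log\frac{\lambda_r(\sigma)}{\widehat\lambda_r(\sigma)}+\int_0^T\sum_\sigma\big(\widehat\lambda_r(\sigma)-\lambda_r(\sigma)\big)\,dr .
$$
Take the expectation under the first law. The relative entropy of the path laws is then
$$\mathrm{KL}(\mu\|\widehat\mu)+\mathbb E\int_0^T\sum_\sigma\phi\big(\widehat\lambda_r(\sigma),\lambda_r(\sigma)\big)\,dr.$$

Let the first process be the reverse chain. Let the second start from $\pi$ and have intensity $\widehat s_{T-r}(Y_{t_k},\sigma)/S$ for $r\in(t_k,t_{k+1}]$. Given its past up to $t_k$, its move counts on that interval are independent Poisson variables with the means in Section 3.2. Its endpoint therefore has law $p_T$.

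Put $\bar t=T-t_k$ when $T-t\in(t_k,t_{k+1}]$, so that $\bar t>t$. Data processing and the homogeneity of $\phi$ give
$$
\mathrm{KL}(q^\star\|p_T)\le\mathrm{KL}(q_T\|\pi)+\int_0^T\frac1S\sum_\sigma\mathbb E\,\phi\big(\widehat s_t(X_{\bar t},\sigma),s_t^\star(X_t,\sigma)\big)\,dt.\tag{A.1}
$$

*Discretization.* With $X_t$ in place of $X_{\bar t}$, the integral would be $\mathcal L(\widehat s)$. Write $a=\widehat s_t(X_t,\sigma)$, $\bar a=\widehat s_t(X_{\bar t},\sigma)$ and $b=s_t^\star(X_t,\sigma)$. Since $2\log R\le R$,
$$
\phi(\bar a,b)-\phi(a,b)=\bar a-a+b\log(a/\bar a)\le R(1+b)\,\mathbf 1\{X_{\bar t}\ne X_t\}.
$$
The increment $X_{\bar t}-X_t$ is independent of $X_t$, and hence of $b$. It is nonzero with probability at most $D(\bar t-t)$, and $\mathbb Eb=1$ by (2.1). The right side thus has mean at most $2RD(\bar t-t)$. As $\kappa\le D$ and $\int_0^T(\bar t-t)\,dt\le T\Delta/2$, the integral in (A.1) is at most $\mathcal L(\widehat s)+\Delta TD^2R$.

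*Initialization.* Given $X_0$, the coordinates of $X_T$ are independent. The law of each is a mixture of a point mass, with weight $e^{-T}$, and the uniform law. Convexity of relative entropy, used first over $X_0$ and then in each coordinate, gives $\mathrm{KL}(q_T\|\pi)\le e^{-T}D\log S$. ∎

## Appendix B. Proof of Theorem 2: estimation

*Moments.* Let $\xi\sim\mathrm{Unif}(0,T]$ and $\sigma\sim\mathrm{Unif}(\mathcal M)$ be independent of each other and of the walk. The excess loss $F_s=T\{J_\xi(s;X_0)-J_\xi(s^\star;X_0)\}$ equals
$$
F_s=T\kappa\;\mathbb E\Big[(s_\xi-s_\xi^\star)(X_\xi,\sigma)-\log\frac{s_\xi}{s^\star_\xi}(X_\xi-\sigma,\sigma)\;\Big|\;X_0,\xi\Big].
$$
Put $\beta=2TDR$. All scores lie in $[R^{-1},R]$, so
$$|F_s|\le\beta,\qquad |F_s-F_{s'}|\le\beta\|s-s'\|_\infty.\tag{B.1}$$
Write $a=s_\xi(X_\xi,\sigma)$ and $b=s^\star_\xi(X_\xi,\sigma)$. By (2.1) and Jensen's inequality,
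$$
\mathbb EF_s=T\kappa\,\mathbb E\phi(a,b)=\mathcal L(s),\qquad \mathbb EF_s^2\le2(T\kappa)^2\,\mathbb E\big[(a-b)^2+b\log^2(a/b)\big].
$$
Let $r=\sqrt{a/b}\ge1/R$. The inequality $\log r\le r-1$ gives $(\sqrt a-\sqrt b)^2\le\phi(a,b)$. Both $(a-b)^2$ and $b\log^2(a/b)$ are at most $4R(\sqrt a-\sqrt b)^2$, the second because $\log^2r\le(r-1)^2/r$. Hence
$$\mathbb EF_s^2\le8\beta\,\mathcal L(s).\tag{B.2}$$

*Covering.* Put $M=S\vee T$ and $\Gamma=\mathsf B(\mathsf W+1)$. By induction on $j$, the values in layer $j$ are bounded by $M\Gamma^j$, and changing each parameter by at most $\eta$ changes them by at most $j\eta M\Gamma^j$. The network is therefore a Lipschitz function of $v$, with constant $(\mathsf L+1)M\Gamma^{\mathsf L+1}L_\omega$.

Cut $[-\mathsf B,\mathsf B]^{\mathsf S_{\rm ws}}$ into cubes on which the network varies by at most $1/n$. From each cube that yields a member of $\Theta$, keep one such member. This gives a $1/n$-net of $\Theta$ whose size $\mathcal N$ satisfies $\log\mathcal N\le C\Lambda$.

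*Concentration.* Let $\bar F_s$ be the sample mean of $F_s$. Bernstein's inequality (Boucheron et al., 2013, Theorem 2.10) gives, with probability at least $1-2e^{-u}$,
$$|\bar F_s-\mathcal L(s)|\le\sqrt{2u\,\mathbb EF_s^2/n}+\beta u/n.$$
By (B.2), the right side is at most $\mathcal L(s)/3+13\beta u/n$. Take $u=z+\log(2\mathcal N)$, apply a union bound over the net, and pass to all of $\Theta$ using (B.1). With probability at least $1-e^{-z}$,
$$
|\bar F_s-\mathcal L(s)|\le\tfrac13\mathcal L(s)+16\beta u/n\qquad\text{for all }s\in\Theta .
$$
Since $\bar F_{\widehat s}\le\bar F_s$, we get $\mathcal L(\widehat s)\le2\mathcal L(s)+48\beta u/n$ for every $s\in\Theta$. ∎

## Appendix C. An auxiliary neural-network result

We store each intermediate value $u$ as the pair $\rho(u),\rho(-u)$. Carrying a value forward then costs two neurons per layer, and composing networks does not multiply their weights. Absolute values, maxima, minima and medians are exact networks of constant size. The median is $1$-Lipschitz in the maximum norm.

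**Lemma C.1 (Folding).** *For $0<\delta\le1/2$ there are ReLU networks $\mathrm{Div}$ and $\mathrm{Exp}$, of depth and width $O(\log(1/\delta))$ and magnitude $O(1/\delta)$, such that $\mathrm{Exp}$ takes values in $[0,1]$ and*
$$
|\mathrm{Div}(a,b)-a/b|\le\delta\quad(|a|\le1,\ b\ge\delta),\qquad |\mathrm{Exp}(t)-e^{-t}|\le\delta\quad(t\ge0).
$$

*Proof.* Given $|u_0|\le H$, put $h_j=2^{-j}H$ and $u_j=|u_{j-1}|-h_j$ for $1\le j\le K$. By induction, $|u_j|\le h_j$.

*Division.* Take $u_0=a/b$ and $H=1/\delta$. The numbers $a_j=bu_j$ satisfy $a_0=a$ and $a_j=|a_{j-1}|-h_jb$, so a network computes them exactly. Since $Hb\ge1$ and $|u_{j-1}|=h_j+u_j$,
$$
u_{j-1}=\operatorname{med}\big(Ha_{j-1},\ h_j+u_j,\ -h_j-u_j\big).
$$
Run this recursion for $j=K,\dots,1$, starting from $0$ in place of $u_K$. The error starts at no more than $h_K=2^{-K}/\delta$ and never grows.

*Exponential.* Take $H=\log(2/\delta)$ and $u_0=\min(t,H)$, so that $|e^{-u_0}-e^{-t}|\le\delta/2$. A network computes the $u_j$ exactly. We have $1+e^Hu\ge e^u$ on $[0,H]$, and $1+e^Hu\le e^u$ for $u\le0$. Therefore
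$$
e^{\pm u_{j-1}}=\operatorname{med}\big(1\pm e^Hu_{j-1},\ e^{h_j}e^{u_j},\ e^{-h_j}e^{-u_j}\big).
$$
Run this pair of recursions starting from $1$ in place of $e^{\pm u_K}$. The error starts at no more than $h_Ke^{h_K}$, and step $j$ multiplies it by at most $e^{h_j}$. It ends at no more than $h_Ke^H=2^{1-K}H/\delta$. Output the approximation of $e^{-u_0}$, clipped to $[0,1]$.

In both cases $K=O(\log(1/\delta))$ suffices. Each network has $O(K)$ layers and carries $O(K)$ values. ∎

## Appendix D. Proof of Theorem 1: score approximation

Put $\eta=(3SR)^{-D}$ and $\delta=\varepsilon\eta/(5R)$, so that $\log(1/\delta)\le C\ell_\varepsilon$. We use Lemma C.1 with this $\delta$, and take $\mathsf B=C/\delta$.

*Sharing map.* The trainable vector $v$ consists of one table $v_m:[S]^d\to\mathbb R$ for each $d$-element set $m$. Define
$$
p_v(y)=\exp\Big(\min\Big\{0,\sum_mv_m(y_m)\Big\}\Big)\in[0,1],\qquad f_k^v=3^{-D}\,\Pi_kp_v .
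$$
By Proposition 1, $\sum_k|f^v_k(y)|\le1$ for every $y$. Each $p_v(y)$, and hence each $f_k^v(y)$, is $\binom Dd$-Lipschitz in $v$. The numbers $\pm f^v_k(y)$ will be the only weights that depend on $v$, so $L_\omega\le\binom Dd$.

*Construction.* The network first computes $w_k=\mathrm{Exp}(kt)$ for $0\le k\le D$, and $|x^i-c|$ for $i\in[D]$ and $c\in[S]$. Define
$$g(y)=\sum_kw_kf_k^v(y)\in[-1,1].$$
We show that two more layers evaluate $g$ exactly at $x$ and at all its neighbors.

Split each state as $y=(y',y'')$, where $y'$ holds the first $\lfloor D/2\rfloor+1$ coordinates and $y''$ may be empty. The integer distances $\|x'-y'\|_1$ and $\|x''-y''\|_1$ are sums of values already computed. For $|u|\le1$ and integers $j\ge0$,
$$G(u,j):=\rho(u-j)-\rho(-u-j)=u\,\mathbf 1\{j=0\}.$$
For all $k,y',y''$ and all $\sigma\in\mathcal M\cup\{0\}$, the two layers compute
$$
\begin{aligned}
U_{k,y'}&=G\big(w_k,\ \|x'-y'\|_1\big),\\
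V_{\sigma,y''}&=G\Big(\sum_{k,y'}f^v_k\big((y',y'')+\sigma\big)\,U_{k,y'},\ \|x''-y''\|_1\Big).
\end{aligned}
$$
The inner sum equals $g((x',y'')+\sigma)$, so $\sum_{y''}V_{\sigma,y''}=g(x+\sigma)$. The output is
$$
s_t(x,\sigma)=\operatorname{med}\big(R^{-1},\ \mathrm{Div}(g(x+\sigma),g(x)),\ R\big).
$$

*Size.* Each of the two lookup layers has $O(DS^{\lfloor D/2\rfloor+1})$ neurons, and every other layer has $O(DS\ell_\varepsilon)$. The depth is $O(\ell_\varepsilon)$. All weights and biases are $O(1/\delta)$, since $D,S,R\le1/\delta$.

*Error.* Take $v_m=\log\psi_m$. This is allowed, because $1\ge\psi_m(x_m)\ge q^\star(x)\ge(SR)^{-D}$ gives $\|v\|_\infty\le\mathsf B$. Then $p_v=q^\star$. Proposition 1 and the bound $\sum_k|f_k^v|\le1$ give
$$\|g-3^{-D}q_t\|_\infty\le\delta.$$
By (4.1), it follows that $g(x)\ge\eta/2\ge\delta$ and that $|g(x+\sigma)-s_t^\star(x,\sigma)g(x)|\le2R\delta$. Clipping to $[R^{-1},R]$ cannot increase the error. Hence
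$$
|s_t(x,\sigma)-s_t^\star(x,\sigma)|\le\delta+4R\delta/\eta\le\varepsilon. \qquad∎
$$

## Appendix E. Complements

### E.1. A sharing map that only copies coordinates

Store the entries of $\pm v$ as biases and compute, for all $k$ and $y$,
$$w_k(y)=\mathrm{Exp}\Big(kt+\rho\Big(-\sum_mv_m(y_m)\Big)\Big).$$
This is within $\delta$ of $e^{-kt}p_v(y)$. A layer with fixed weights then forms $g=3^{-D}\sum_k\Pi_kw_k$, which satisfies the same bounds as in Appendix D. Read off
$$g(x+\sigma)=\sum_yG\big(g(y+\sigma),\|x-y\|_1\big),$$
and divide and clip as before. The width grows to $O(DS^D(S+\ell_\varepsilon))$, but its logarithm is still $O(\ell_\varepsilon)$. Theorem 2 and Proposition 2 therefore give (1.2) for this class too.

### E.2. Unnormalized potentials

KD note in their Appendix A.1 that the condition $\psi_m\le1$ excludes their frustrated Ising examples. We used this condition only to find bounded tables with $\sum_mv_m(x_m)=\log q^\star(x)$, and it can be dropped.

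Indeed, suppose that $F=\log q^\star$ is any sum of functions of at most $d$ coordinates. Möbius inversion, as in Grimmett (1973), gives
$$F(x)=\sum_{|I|\le d}\ \sum_{I'\subseteq I}(-1)^{|I\setminus I'|}F(x_{I'},0),$$
where $(x_{I'},0)$ agrees with $x$ on $I'$ and is zero elsewhere. Assign each $I$ to a $d$-element superset. By (4.1), the resulting tables satisfy $\|v\|_\infty\le3^dD\log(SR)\le1/\delta$. Theorem 3 thus holds for every Gibbs law of order $d$ with flip ratio at most $R$.

### E.3. The term $S^d$ in the width

Take $d=D=R=3$, a large fixed $n$, and $T=\log(3n\log S)$. Let $S\to\infty$ through even values. By the Gilbert–Varshamov bound, there are $e^{cS^3}$ laws $q$ with $S^3q(x)\in\{1/2,3/2\}$ and pairwise total variation distance at least $c$, for an absolute $c>0$. They all satisfy Assumption 1.

Without the term $S^d$ in the width, a network obeying (4.2) has at most $S^2\operatorname{polylog}S$ weights. Apply the covering argument of Appendix B with $\omega$ the identity. All such networks with values in $[R^{-1},R]$ then have a $1/(\beta n)$-net of size $\exp(S^2\operatorname{polylog}S)$.

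Suppose that each of the laws had an approximant of this size with risk at most $1/n$. By (B.1), for large $S$ one element of the net would have risk at most $2/n$ for two different laws. Proposition 2, on a fine grid, would put both laws within relative entropy $4/n$ of the same $p_T$. For large $n$, this contradicts Pinsker's inequality.
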